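\documentclass[a4paper,10pt,reqno]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\dom}{\mathcal D}
\newcommand{\eps}{\varepsilon}
\newcommand{\lm}{\lambda}
\renewcommand{\rho}{\varrho}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\dH}{{\rm d_H}}
\newcommand{\gsr}{\stackrel{gsr}{\rightarrow}}
\newcommand{\wto}{\stackrel{w}{\rightarrow}}
\newcommand{\sess}{\sigma_{\rm ess}}
\newcommand{\Less}[1]{\Lambda_{{\rm ess},#1}}
\newcommand{\seq}[1]{\big((#1)_{n\in\N}\big)}

\title[Local spectral and pseudospectral exactness]{A short proof of local spectral and pseudospectral exactness}
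\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short, self-contained proofs of B\"ogli's two theorems on the local convergence of spectra and pseudospectra under generalised strong resolvent convergence, with unchanged hypotheses and conclusions. The tools are weak compactness, the expansion of a square and Parseval's identity. In particular, operators whose resolvent norm is constant on an open set need no separate treatment.
\end{abstract}

\maketitle

\section{Introduction}

Let a closed linear operator $T$ be approximated by closed operators $T_n$, $n\in\N$. This note concerns the compact sets $K\subset\C$ for which, in Hausdorff distance,
\begin{align}
\sigma(T_n)\cap K&\longrightarrow\sigma(T)\cap K,\label{eq.spec}\\
\overline{\sigma_\eps(T_n)}\cap K&\longrightarrow\overline{\sigma_\eps(T)}\cap K.\label{eq.pseudo}
\end{align}
Here $\eps>0$, and the $\eps$-pseudospectrum $\sigma_\eps(T)$ consists of $\sigma(T)$ and all other $\lm\in\C$ with $\|(T-\lm)^{-1}\|>1/\eps$. Two notions are involved in~\eqref{eq.spec}:
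\begin{enumerate}
\item[(1)] A point $\lm\in\sigma(T)$ is \emph{approximated} if there are $\lm_n\in\sigma(T_n)$, defined for all large $n$, with $\lm_n\to\lm$.
\item[(2)] A point $\lm\notin\sigma(T)$ is a point of \emph{spectral pollution} if there are $\lm_n\in\sigma(T_n)$, defined for infinitely many $n$, with $\lm_n\to\lm$.
\end{enumerate}
The corresponding notions for~\eqref{eq.pseudo} refer to the sets $\overline{\sigma_\eps(T)}$ and $\overline{\sigma_\eps(T_n)}$.

For operators that act in varying Hilbert spaces and converge in generalised strong resolvent sense, B\"ogli~\cite[Theorems~2.3,~3.6]{B18} established~\eqref{eq.spec} and~\eqref{eq.pseudo} away from exceptional sets defined by weakly null sequences. These sets extend the limiting essential spectrum of Boulton, Boussa\"id and Lewin~\cite{BBL}. For later applications see e.g.~\cite{BMT,Roesler}.

The only proofs known to us are the original ones. The theorem on spectra is reduced in~\cite{B18} to a result of~\cite{B17}, for which strong resolvent convergence is extended to the region of boundedness and then passed on to Riesz projections. The theorem on pseudospectra takes considerably more work. First, a spectral mapping theorem for operator sequences is applied to the products $(T_n^*-\overline\lm)^{-1}(T_n-\lm)^{-1}$. This leaves the points with $\|(T-\lm)^{-1}\|=1/\eps$, which may fill an open set~\cite{Sh}. They are handled by a further theorem~\cite[Theorem~3.8]{B18}, which relies on lemmas of Globevnik and Vidav~\cite{GV}, on the method of~\cite{BS} and on a perturbation theorem for the exceptional sets.

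We reprove both theorems in full (Theorems~\ref{thm.spec},~\ref{thm.pseudo}) without using any of these results. The simplification has three sources:
1)~Resolvent convergence is used only to approximate vectors of $\dom(T)$ or $\dom(T^*)$ in graph norm.
2)~A single strict maximum principle (Lemma~\ref{lem.max}) replaces both the Riesz projections and the theory of constant resolvent norms.
3)~The products of resolvents and the mapping theorem give way to one inequality (Proposition~\ref{prop.min}): if unit vectors $x_n$ almost minimise $\|(T_n-\lm)x_n\|$, with limit value $\delta$, then a weak limit $x$ satisfies $\|(T-\lm)x\|\le\delta\|x\|$. For $\delta\le\eps$ and $\lm\notin\overline{\sigma_\eps(T)}$ the maximum principle forces $x=0$, and so $\lm$ lies in the exceptional set.

Only this route to the theorems is claimed to be new; its ingredients have precedents. Lower norms are a standard tool for pseudospectra, see e.g.~\cite{LS,BLW}. Lemma~\ref{lem.graph} and Proposition~\ref{prop.zero} streamline arguments from~\cite[Lemma~4]{BBL} and~\cite[Lemma~2.8, Proposition~2.15]{B18}. Pseudospectral inclusion is proved as in~\cite[Theorem~3.3]{B18}, which goes back to B\"ottcher and Wolf~\cite{BW}. Lemma~\ref{lem.max} is an instance of the strong maximum modulus theorem~\cite{TW}; compare~\cite{DS} and Remark~\ref{rem.compare}. Subtracting the weak limit from a minimising sequence is a familiar device in the calculus of variations, see~\cite{BL}.

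Section~\ref{sec.spec} deals with spectra and contains the three lemmas that we need. Section~\ref{sec.pseudo} deals with pseudospectra. In Section~\ref{sec.ex} we use two examples to discuss the sharpness of the exceptional set.

The setting is that of~\cite{B18}. We fix a separable Hilbert space $H_0$ and closed subspaces $H$, $H_n$, $n\in\N$, whose orthogonal projections satisfy $P_n\to P$ strongly. The operators $T$ in $H$ and $T_n$ in $H_n$ are closed and densely defined. We write $\dom(T)$ for the domain, $\rho(T)$ for the resolvent set, $\wto$ for weak convergence in $H_0$, and $\Omega^*$ for the complex conjugate of a set $\Omega\subset\C$. The letter $I$ always stands for an infinite subset of $\N$, and limits of sequences indexed by $I$ are taken along $I$. The Hausdorff distance is denoted by $\dH$. We agree that $\dH(\emptyset,\emptyset)=0$ and $\inf\emptyset=\infty$.

\section{Local exactness for spectra}\label{sec.spec}

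We state the theorem in Subsection~\ref{sub.main}, collect the tools in Subsection~\ref{sub.tools} and give the proof in Subsection~\ref{sub.proof}.

\subsection{Main result on spectra}\label{sub.main}

The first notion below comes from~\cite[Section~9.3]{W}, the second from~\cite{BBL,B18}.

\begin{definition}
\begin{enumerate}[label=\rm\roman*)]
\item We write $T_n\gsr T$ (\emph{generalised strong resolvent convergence}) if some $\lm_0\in\rho(T)$ lies in $\rho(T_n)$ for all large $n$ and $(T_n-\lm_0)^{-1}P_n\to(T-\lm_0)^{-1}P$ strongly.
\item A point $\lm\in\C$ belongs to the \emph{limiting essential spectrum} $\sess\seq{T_n}$ if there are unit vectors $x_n\in\dom(T_n)$, $n\in I$, with $x_n\wto0$ and $(T_n-\lm)x_n\to0$.
\end{enumerate}
\end{definition}

\begin{theorem}[{\cite[Theorem~2.3]{B18}}]\label{thm.spec}
Let $T_n\gsr T$, and consider either of the following cases:
\begin{enumerate}
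\item[\rm(A)] $T_n^*\gsr T^*$, and $E:=\sess\seq{T_n}\cup\sess\seq{T_n^*}^*$;
\item[\rm(B)] every $T_n$ has compact resolvent, and $E:=\sess\seq{T_n^*}^*$.
\end{enumerate}
Then the following hold.
\begin{enumerate}[label=\rm\roman*)]
\item Every point of spectral pollution lies in $E$.
\item Every isolated point of $\sigma(T)$ outside $E$ is approximated.
\item Let $K\subset\C$ be compact. If $\sigma(T)\cap K$ is a discrete subset of the interior of $K$ and $E\cap K\subset\sigma(T)$, then $\dH\big(\sigma(T_n)\cap K,\sigma(T)\cap K\big)\to0$.
\end{enumerate}
\end{theorem}

\subsection{Properties of lower norms}\label{sub.tools}

For a closed, densely defined operator $A$ in a Hilbert space put
$$\nu(A):=\inf\{\|Ax\|:\,x\in\dom(A),\,\|x\|=1\},\qquad
s_A(\lm):=\min\{\nu(A-\lm),\,\nu(A^*-\overline\lm)\}.$$
By the triangle inequality, $\lm\mapsto\nu(A-\lm)$ and $s_A$ are Lipschitz continuous with constant~$1$. If $s_A(\lm)>0$, then $A-\lm$ is injective with closed and dense range, so $\lm\in\rho(A)$. Conversely, for $\lm\in\rho(A)$ both terms in the minimum equal $1/\|(A-\lm)^{-1}\|$. Hence
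$$\sigma(A)=\{\lm:\,s_A(\lm)=0\},\qquad\sigma_\eps(A)=\{\lm:\,s_A(\lm)<\eps\}.$$
If $A$ has compact resolvent and $\lm\in\sigma(A)$, then $\lm$ and $\overline\lm$ are eigenvalues of $A$ and $A^*$, respectively. Thus
\begin{equation}\label{eq.equal}
\nu(A-\lm)=\nu(A^*-\overline\lm)\quad\text{if $\lm\in\rho(A)$ or if $A$ has compact resolvent.}
\end{equation}
We abbreviate $s:=s_T$ and $s_n:=s_{T_n}$.

\begin{lemma}\label{lem.graph}
Let $T_n\gsr T$.
\begin{enumerate}[label=\rm\roman*)]
\item For each $u\in\dom(T)$ there are $u_n\in\dom(T_n)$ with $u_n\to u$ and $T_nu_n\to Tu$. In particular, $\limsup_n\nu(T_n-\lm)\le\nu(T-\lm)$ for all $\lm\in\C$.
\item Let $x_n\in\dom(T_n^*)$, $n\in I$, be such that $(x_n)$ and $(T_n^*x_n)$ are bounded. Then, along a subsequence, $x_n\wto x$ and $T_n^*x_n\wto T^*x$ for some $x\in\dom(T^*)$.
\end{enumerate}
\end{lemma}

\begin{proof}
i) For large $n$ let $u_n:=(T_n-\lm_0)^{-1}P_n(T-\lm_0)u$. Then $u_n\to u$ and $(T_n-\lm_0)u_n=P_n(T-\lm_0)u\to(T-\lm_0)u$. For $\|u\|=1$ we get $\nu(T_n-\lm)\le\|(T_n-\lm)u_n\|/\|u_n\|\to\|(T-\lm)u\|$, which gives the second assertion.

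ii) Pass to a subsequence with $x_n\wto x$ and $T_n^*x_n\wto y$. Both limits lie in $H$, because $P_nh\to0$ for $h\perp H$. For $u\in\dom(T)$ and $u_n$ as in~i),
$$\langle Tu,x\rangle=\lim\langle T_nu_n,x_n\rangle=\lim\langle u_n,T_n^*x_n\rangle=\langle u,y\rangle.$$
So $x\in\dom(T^*)$ and $T^*x=y$.
\end{proof}

Since $T^{**}=T$ and $T_n^{**}=T_n$, the assumption $T_n^*\gsr T^*$ yields the same statements with the operators and their adjoints interchanged.

The next lemma will be applied to $T_n$ in this section and to $T$ in the next one.

\begin{lemma}\label{lem.max}
Suppose that $\rho(A)$ contains the closed disc of radius $r>0$ about~$\lm$, and let $c:=\min_{|z-\lm|=r}s_A(z)$. Then
$$\|(A-\lm)x\|>c\,\|x\|,\qquad x\in\dom(A)\setminus\{0\}.$$
\end{lemma}

\begin{proof}
The function $f(z):=(A-z)^{-1}(A-\lm)x$ is holomorphic on a slightly larger disc, with Taylor series $\sum_{k\ge0}(z-\lm)^k(A-\lm)^{-k}x$. Since $(A-\lm)^{-1}x\ne0$, Parseval's identity gives
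\[
\|x\|^2<\sum_{k=0}^\infty r^{2k}\|(A-\lm)^{-k}x\|^2
=\frac1{2\pi}\int_0^{2\pi}\|f(\lm+r{\rm e}^{{\rm i}t})\|^2\,{\rm d}t
\le\frac{\|(A-\lm)x\|^2}{c^2}.\qedhere
\]
\end{proof}

Finally we recall the usual criterion for Hausdorff convergence.

\begin{lemma}\label{lem.haus}
Let $S$, $S_n$, $n\in\N$, be closed subsets of a compact set $K\subset\C$. Then $\dH(S_n,S)\to0$ provided that
\begin{enumerate}
\item[\rm(a)] every limit of points $\lm_n\in S_n$, $n\in I$, lies in $S$;
\item[\rm(b)] $\dist(\lm,S_n)\to0$ for all $\lm$ in a dense subset $D$ of $S$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\eta>0$. By (a) and the compactness of $K$, the $\eta$-neighbourhood of $S$ contains $S_n$ for large $n$. Finitely many open discs of radius $\eta$ with centres in $D$ cover~$S$. So, by (b), the $2\eta$-neighbourhood of $S_n$ contains $S$ for large $n$.
\end{proof}

\subsection{Proof of the result on spectra}\label{sub.proof}

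\begin{prop}\label{prop.zero}
Under the assumptions of Theorem~{\rm\ref{thm.spec}}, let $\lm_n\to\lm$ and $s_n(\lm_n)\to0$ along some $I$. Then $\lm\in\sigma(T)\cup E$.
\end{prop}

\begin{proof}
Suppose that $\lm\in\rho(T)$. By Lipschitz continuity, $s_n(\lm)\to0$ along $I$. So one of $\nu(T_n^*-\overline\lm)$ and $\nu(T_n-\lm)$ tends to $0$ along a subsequence. We may assume that the first one does: in case (B) the two agree by~\eqref{eq.equal}, and case (A) is symmetric under taking adjoints. Along this subsequence choose unit vectors $x_n\in\dom(T_n^*)$ with $(T_n^*-\overline\lm)x_n\to0$. By Lemma~\ref{lem.graph}~ii), a further subsequence converges weakly to an element of $\ker(T^*-\overline\lm)=\{0\}$. Hence $\lm\in\sess\seq{T_n^*}^*\subset E$.
\end{proof}

\begin{proof}[Proof of Theorem~{\rm\ref{thm.spec}}]
i) This is Proposition~\ref{prop.zero} with $s_n(\lm_n)=0$.

ii) We first prove the following.

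\smallskip\noindent
\emph{Claim}: If $\lm\in\sigma(T)$ and some punctured disc about $\lm$ is disjoint from $\sigma(T)\cup E$, then $\lm$ is approximated.
\smallskip

The continuous functions $z\mapsto\nu(T-z)$ and $s$ agree on the punctured disc, so $\nu(T-\lm)=s(\lm)=0$. Lemma~\ref{lem.graph}~i) gives $\nu(T_n-\lm)\to0$. If $\lm$ were not approximated, there would be a closed disc about $\lm$ that lies in $\rho(T_n)$ for all $n$ in some $I$ and whose boundary $\Gamma$ misses $\sigma(T)\cup E$. By Lemma~\ref{lem.max} there are $z_n\in\Gamma$, $n\in I$, with
$$s_n(z_n)\le\nu(T_n-\lm)\longrightarrow0.$$
An accumulation point of $(z_n)$ lies on $\Gamma$ and, by Proposition~\ref{prop.zero}, in $\sigma(T)\cup E$. This contradiction proves the Claim.

To deduce ii), it suffices to check that $E$ is closed. Let $\mu_k\in\sess\seq{T_n}$ converge to $\mu$, and let $(e_j)$ be an orthonormal basis of $H_0$. Choose $n_1<n_2<\dots$ and unit vectors $x_k\in\dom(T_{n_k})$ such that $\|(T_{n_k}-\mu_k)x_k\|<1/k$ and $|\langle x_k,e_j\rangle|<1/k$ for $j\le k$. Then $x_k\wto0$ and $(T_{n_k}-\mu)x_k\to0$, so $\mu\in\sess\seq{T_n}$. The same argument applies to the adjoints.

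iii) We apply Lemma~\ref{lem.haus} to $S:=\sigma(T)\cap K$ and $S_n:=\sigma(T_n)\cap K$. Condition~(a) follows from i) and $E\cap K\subset\sigma(T)$. Each $\lm\in S$ is the centre of a punctured disc contained in $K\setminus\sigma(T)$, and this set is disjoint from $E$. By the Claim, $\lm$ is approximated, and the approximating points eventually lie in $K$. This is condition~(b).
\end{proof}

\section{Local exactness for pseudospectra}\label{sec.pseudo}

Throughout this section $\eps>0$ is fixed. The theorem is stated in Subsection~\ref{sub.main2}. Its main step is carried out in Subsection~\ref{sub.min}, and the proof is completed in Subsection~\ref{sub.proof2}.

\subsection{Main result on pseudospectra}\label{sub.main2}

\begin{definition}
Let $\delta\ge0$. A point $\lm\in\C$ belongs to the \emph{limiting essential $\delta$-near spectrum} $\Less{\delta}\seq{T_n}$ if there are unit vectors $x_n\in\dom(T_n)$, $n\in I$, with $x_n\wto0$ and $\|(T_n-\lm)x_n\|\to\delta$. Further,
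$$\Less{(0,\eps]}:=\bigcup_{0<\delta\le\eps}\Big(\Less{\delta}\seq{T_n}\cap\Less{\delta}\seq{T_n^*}^*\Big).$$
\end{definition}

These sets were introduced in~\cite{B18} for $\delta>0$. The value $\delta=0$ gives back $\sess\seq{T_n}$.

\begin{theorem}[{\cite[Theorem~3.6]{B18}}]\label{thm.pseudo}
Let $T_n\gsr T$ and $T_n^*\gsr T^*$. Put
$$E_\eps:=\sess\seq{T_n}\cup\sess\seq{T_n^*}^*\cup\Less{(0,\eps]}$$
or, if every $T_n$ has compact resolvent,
$$E_\eps:=\Big(\sess\seq{T_n}\cap\sess\seq{T_n^*}^*\Big)\cup\Less{(0,\eps]}.$$
Then the following hold.
\begin{enumerate}[label=\rm\roman*)]
\item Every $\lm\in\overline{\sigma_\eps(T)}$ satisfies $\dist\big(\lm,\overline{\sigma_\eps(T_n)}\big)\to0$.
\item Every point of $\eps$-pseudospectral pollution lies in $E_\eps$.
\item Let $K\subset\C$ be compact. If $\overline{\sigma_\eps(T)}\cap K=\overline{\sigma_\eps(T)\cap K}\ne\emptyset$ and $E_\eps\cap K\subset\overline{\sigma_\eps(T)}$, then $\dH\big(\overline{\sigma_\eps(T_n)}\cap K,\overline{\sigma_\eps(T)}\cap K\big)\to0$.
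\end{enumerate}
\end{theorem}

\subsection{Properties of minimising sequences}\label{sub.min}

\begin{prop}\label{prop.min}
Let $T_n\gsr T$ and $T_n^*\gsr T^*$. If $\lm\notin\overline{\sigma_\eps(T)}$ and
$$\delta:=\liminf_{n\to\infty}\nu(T_n-\lm)\le\eps,$$
then $\lm\in\Less{\delta}\seq{T_n}$.
\end{prop}

\begin{proof}
Write $A:=T-\lm$ and $A_n:=T_n-\lm$. Choose unit vectors $x_n\in\dom(T_n)$, $n\in I$, such that $\nu(A_n)\to\delta$ and $\|A_nx_n\|\to\delta$ along $I$. By Lemma~\ref{lem.graph}~ii), applied to $T_n^*\gsr T^*$, we may assume that $x_n\wto x\in\dom(T)$ and $A_nx_n\wto Ax$. We have to show that $x=0$.

Lemma~\ref{lem.graph}~i) provides $u_n\in\dom(T_n)$ with $u_n\to x$ and $A_nu_n\to Ax$. Then $\langle x_n,u_n\rangle\to\|x\|^2$ and $\langle A_nx_n,A_nu_n\rangle\to\|Ax\|^2$. Expanding the squares in
$$\|A_nx_n-A_nu_n\|^2\ge\nu(A_n)^2\,\|x_n-u_n\|^2$$
and passing to the limit, we find $\delta^2-\|Ax\|^2\ge\delta^2(1-\|x\|^2)$. Therefore
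\begin{equation}\label{eq.key}
\|(T-\lm)x\|\le\delta\|x\|\le\eps\|x\|.
\end{equation}
On the other hand, a small closed disc about $\lm$ is disjoint from $\sigma_\eps(T)$. This disc lies in $\rho(T)$, and $s\ge\eps$ on it. By Lemma~\ref{lem.max}, only $x=0$ satisfies~\eqref{eq.key}.
\end{proof}

\begin{rem}\label{rem.compare}
The strict inequality in Lemma~\ref{lem.max} is what settles the borderline case $\delta=s(\lm)=\eps$. It says that $\nu(T-\lm)$ is not attained at a local maximum of the resolvent norm. This non-attainment is also one step in the proof of~\cite[Theorem~3.8]{B18}, where the maximum principle is invoked for $\mu\mapsto\|(T-\mu)x\|$. That function has a strict minimum, which is why we apply the principle to the resolvent instead. The conclusion of~\cite[Theorem~3.8]{B18} concerns all of $\rho(T)$; it is neither needed nor reproved here.
\end{rem}

\subsection{Proof of the result on pseudospectra}\label{sub.proof2}

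\begin{proof}[Proof of Theorem~{\rm\ref{thm.pseudo}}]
i) Lemma~\ref{lem.graph}~i), applied to the operators and to their adjoints, gives $\limsup_ns_n(\mu)\le s(\mu)$ for all $\mu\in\C$. Hence
\begin{equation}\label{eq.incl}
\text{each $\mu\in\sigma_\eps(T)$ lies in $\sigma_\eps(T_n)$ for all large $n$.}
\end{equation}
So $\limsup_n\dist(\lm,\sigma_\eps(T_n))\le\dist(\lm,\sigma_\eps(T))=0$ for $\lm\in\overline{\sigma_\eps(T)}$.

ii) Let $\lm\notin\overline{\sigma_\eps(T)}$ be the limit of $\lm_n\in\overline{\sigma_\eps(T_n)}$, $n\in I$. Then $s_n(\lm)\le\eps+|\lm-\lm_n|$ for $n\in I$. Thus the smaller of the two numbers
$$\delta:=\liminf_{n\to\infty}\nu(T_n-\lm),\qquad\delta_*:=\liminf_{n\to\infty}\nu(T_n^*-\overline\lm)$$
is at most $\eps$. Note that Proposition~\ref{prop.min} also applies to the adjoints at the point $\overline\lm$, since $\sigma_\eps(T^*)=\sigma_\eps(T)^*$.

If $\delta$ and $\delta_*$ are both positive, then $\lm\in\rho(T_n)$ for large $n$. In this case, and also if every $T_n$ has compact resolvent, \eqref{eq.equal} shows that $\delta=\delta_*\le\eps$. Proposition~\ref{prop.min} then yields
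$$\lm\in\Less{\delta}\seq{T_n}\cap\Less{\delta}\seq{T_n^*}^*\subset E_\eps.$$
In the remaining case $E_\eps$ is given by the first formula, and $\delta=0$ or $\delta_*=0$. Now Proposition~\ref{prop.min} yields $\lm\in\sess\seq{T_n}\cup\sess\seq{T_n^*}^*\subset E_\eps$.

iii) We apply Lemma~\ref{lem.haus} to $S:=\overline{\sigma_\eps(T)}\cap K$ and $S_n:=\overline{\sigma_\eps(T_n)}\cap K$. Condition~(a) follows from ii) and $E_\eps\cap K\subset\overline{\sigma_\eps(T)}$. By assumption $D:=\sigma_\eps(T)\cap K$ is dense in~$S$, and so condition~(b) follows from~\eqref{eq.incl}.
\end{proof}

\section{Examples}\label{sec.ex}

If $\lm$ belongs to $\Less{\delta}\seq{T_n}$ or to $\Less{\delta}\seq{T_n^*}^*$ for some $\delta\in[0,\eps)$, then $s_n(\lm)<\eps$ for infinitely many $n$. Outside $\overline{\sigma_\eps(T)}$, every such $\lm$ is therefore a point of $\eps$-pseudospectral pollution. Theorem~\ref{thm.pseudo}~ii) is thus exact except at the level $\delta=\eps$, where both outcomes occur.

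\begin{example}
Let $(e_n)$ be the standard basis of $l^2(\N)$, and let $T:=0$ and $T_n:=3\eps\langle\cdot,e_n\rangle e_n$. These operators are selfadjoint, $T_n\gsr T$, and
$$s(\lm)=|\lm|,\qquad s_n(\lm)=\min\{|\lm|,|\lm-3\eps|\}.$$
So $\lm=2\eps$ is a point of $\eps$-pseudospectral pollution. Since $s_n(2\eps)=\eps$, it lies in none of the sets $\Less{\delta}\seq{T_n}$ with $\delta<\eps$. Hence the level $\delta=\eps$ cannot be removed from $E_\eps$.
\end{example}

\begin{example}
Shargorodsky~\cite[Theorem~3.2]{Sh} constructed a closed, densely defined operator $T$ in $l^2(\N)$ whose resolvent norm equals $1$ on a non-empty open set $U\subset\rho(T)$. Take $\eps=1$ and $T_n:=T$ for all $n$, so that there is no pollution. The set $U$ is disjoint from $\overline{\sigma_1(T)}$, and Proposition~\ref{prop.min}, applied to $T$ and $T^*$ with $\delta=1$, shows that nevertheless $U\subset E_1$.
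\end{example}

\end{document}
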